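\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title{On the lowest terms of a quantum product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fulton and Woodward that
determines the lowest powers of $q$ in a quantum product of two Schubert
classes, on an arbitrary $G/P$. The proof works directly with maps from
$\PP^1$. It uses neither stable maps nor the associativity of the
quantum product.
\end{abstract}

\maketitle

\section{Introduction}

Two Schubert classes have classical product zero when the corresponding
varieties, placed in general position, do not meet. Their quantum
product records how far apart the varieties are. For example, the
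Grassmannian $\operatorname{Gr}(2,4)$ is a quadric in $\PP^5$. Two
general points on it are joined by no line in the quadric, but by many
conics, and the class of a point satisfies
$$
\sigma_{2\,2}\star\sigma_{2\,2}=q^2 .
$$
The existence of the conics does not by itself explain this formula,
since the quantum product counts curves subject to three conditions. One
must also know that a conic through the two points cannot move once a
third point is prescribed. Here that is clear, as the three points span
the plane of the conic.

Fulton and Woodward \cite[Theorem 9.1]{FW} proved that, on every flag
variety $X=G/P$, the lowest degrees in a product $\sigma_u\star\sigma_v$
are the lowest degrees of rational curves joining two opposite Schubert
varieties $Y$ and $Z$, and that these degrees can be read off from
chains in the Bruhat graph. The purpose of this note is to prove their
theorem in full by the reasoning just used for conics.

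For Grassmannians there are other proofs, due to Buch \cite{Bu}, Yong
\cite{Yo}, and Belkale \cite{Bel}. For $G/B$, Postnikov \cite{Po} found
the lowest degree, and showed that it is unique, using the quantum
Chevalley formula and quantum powers of a divisor class. Uniqueness was
extended to $G/P$ by Buch, Chung, Li, and Mihalcea \cite{BCLM}, who take
the theorem of \cite{FW} as an input. Varieties that represent the
lowest term have recently been described by Gao, Gao, and Gao \cite{GGG}
for complete flags in type $A$, and by He and Yu \cite{HY} for $G/B$.
For general $G/P$, the only earlier proof we know is the original one.

The hard part of the theorem is to pass from a curve to a nonzero
coefficient. In \cite{FW} this is done on the space
$\overline{M}_{0,n}(X,c)$ of stable maps, with $n$ so large that a map
is determined, up to finitely many choices, by its values at the marked
points. Together with a transversality theorem for the boundary strata,
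this gives a nonzero $n$-point invariant. One returns to
$\sigma_u\star\sigma_v$ through the formula expressing such invariants
by iterated quantum products. That formula, like associativity, rests on
the splitting of invariants along the boundary of the moduli space.

Our observation is that, when the degree is minimal, one extra point is
enough. Suppose a map $\varphi:\PP^1\to X$ moves, with $\varphi(0)$
staying in $Y$, with $\varphi(\infty)$ staying in $Z$, and with
$\varphi(1)$ fixed. Then in some limit a rational curve must split off
at the point $1$. This curve is not needed for getting from $Y$ to $Z$,
so the degree was not minimal. The precise statement is
Lemma~\ref{rigid}, and its proof takes place on a single blown-up
surface. It yields a nonzero three-point invariant directly. The
$n$-point invariants, the splitting formula, and the ring structure are
therefore not needed, and the spaces of stable maps can be dropped with
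them.

The remaining ideas are borrowed. The proof of Lemma~\ref{rigid} is a
variant of Mori's bend-and-break argument \cite{Mo}. The deformation in
\S\ref{sec:smooth} is the usual smoothing of a chain of free rational
curves, as in \cite{KMM} and \cite[II.7]{Ko}. From \cite{FW} we take the
use of the torus to turn a curve into a chain, the use of a finite
evaluation map to detect a nonzero invariant, and the principle,
attributed there to Peterson, that opposite Schubert varieties are
already in general position. No result of \cite{FW} is assumed.

Sections \ref{sec:chains} and \ref{sec:maps} contain the definitions and
the general facts that we quote. The proof occupies
\S\S\ref{sec:general}--\ref{sec:theorem}.

\section{Schubert varieties and chains}\label{sec:chains}

Our notation follows \cite{FW}. Let $G$ be a connected, simply
connected, semisimple complex group, and let $T\subset B\subset P$ be a
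maximal torus, a Borel subgroup, and a parabolic subgroup. Write $B^-$
for the Borel subgroup opposite to $B$. Let $W$, $R^+$, and $\Delta$ be
the Weyl group, the positive roots, and the simple roots of $G$, and let
$W_P$, $R_P^+$, and $\Delta_P$ be those of the Levi factor of $P$. A
root $\alpha$ has a reflection $s_\alpha$ and a coroot $h_\alpha$, and a
simple root $\beta$ has a fundamental weight $\omega_\beta$.

The fixed points of $T$ on $X=G/P$ are the points $x(u)=uP/P$, for $u$
in $W/W_P$. The {\bf Schubert variety} $X(u)$ is the closure of
$B\cdot x(u)$, and has dimension $\ell(u)$. The {\bf opposite Schubert
variety} $Y(u)$ is the closure of $B^-\cdot x(u)$; it has codimension
$\ell(u)$, and $\sigma_u$ is its class. If $w_o$ is the longest element
of $W$ and $u^\vee=w_ou$, then $Y(u)=w_oX(u^\vee)$. By the Bruhat
decomposition, the classes $[X(u)]$ are a basis of $H_*(X)$, and the
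{\bf Bruhat order} satisfies
$$
u\preceq v \iff x(u)\in X(v) \iff x(v)\in Y(u).
$$

A {\bf degree} is a class $d=\sum d_\beta[X(s_\beta)]$ in $H_2(X)$ with
all $d_\beta\geq 0$, where $\beta$ runs over $\Delta\ssm\Delta_P$. We
write $c\leq d$ if $d-c$ is a degree. For $\alpha$ in $R^+\ssm R_P^+$,
put
$$
d(\alpha)=\sum_{\beta\in\Delta\ssm\Delta_P}
h_\alpha(\omega_\beta)\,[X(s_\beta)] .
$$
Cosets of the form $u=wW_P$ and $u'=ws_\alpha W_P$, with $w$ in $W$ and
$\alpha$ in $R^+\ssm R_P^+$, are called {\bf adjacent}, and we set
$d(u,u')=d(\alpha)$. This is independent of the choices: the vector
$w\omega_\beta-ws_\alpha\omega_\beta=h_\alpha(\omega_\beta)\,w\alpha$
depends only on the two cosets, and no root is a positive multiple of
another. A {\bf chain} from $u$ to $v$ is a sequence $u_0,\dots,u_r$,
with $r\geq0$, in which consecutive terms are adjacent, $u\preceq u_0$,
and $u_r\preceq v^\vee$. Its degree is $\sum d(u_{i-1},u_i)$.

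The geometric meaning of these definitions is classical (compare
\cite[\S\S3--4]{FW}). We recall the proof.

\begin{lemma}\label{curves}
\textup{(a)} The class of an irreducible curve in $X$ is a nonzero
degree.

\textup{(b)} If $u$ and $u'$ are adjacent, then $x(u)$ and $x(u')$ are
the fixed points of a $T$-invariant curve, isomorphic to $\PP^1$, of
class $d(u,u')$. Every irreducible $T$-invariant curve in $X$ is of this
kind.
\end{lemma}

\begin{proof}
For $\alpha$ in $R^+\ssm R_P^+$, let $C_\alpha$ be the orbit of $x(1)$
under the rank one subgroup belonging to $\alpha$. It is a $\PP^1$,
consisting of $\exp(\mathfrak g_{-\alpha})\,x(1)$ and the point
$x(s_\alpha)$. For $\beta$ in $\Delta\ssm\Delta_P$, let $z_\beta$ be a
highest weight vector in the irreducible representation of highest
weight $\omega_\beta$, and let $L_\beta$ be the pullback of
$\mathcal O(1)$ by the map $gP\mapsto[gz_\beta]$. If $\xi$ spans
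$\mathfrak g_{-\alpha}$, then $\exp(t\xi)z_\beta$ is a nowhere vanishing
polynomial in $t$ of degree $h_\alpha(\omega_\beta)$, so this is the
degree of $L_\beta$ on $C_\alpha$. As $C_\beta=X(s_\beta)$, the classes
$c_1(L_\beta)$ are dual to the basis $[X(s_\beta)]$. Hence
$[C_\alpha]=d(\alpha)$, and the class of any curve has nonnegative
coefficients. That class is nonzero because $X$ is projective.

The curves required in (b) are the translates $wC_\alpha$. Conversely,
an irreducible $T$-invariant curve contains a fixed point, which we may
translate to $x(1)$. The exponential map identifies a neighborhood of
$x(1)$, $T$-equivariantly, with the sum of the $\mathfrak g_{-\alpha}$
for $\alpha$ in $R^+\ssm R_P^+$. No two of these weights are
proportional, so a vector with two nonzero components has an orbit of
dimension at least two. The curve is therefore some $C_\alpha$.
\end{proof}

\section{Spaces of maps and the quantum product}\label{sec:maps}

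We will use the following general facts of algebraic geometry. The {\bf
degree} of a map $f$ from a curve $C$ to $X$ is $f_*[C]$.

\smallskip
\noindent{\bf (A) Deformation of maps} \cite[I.1.10, I.2.17,
II.1.7]{Ko}. Let $\mathcal C\to S$ be a flat projective family of
reduced curves over a smooth variety. The maps of a given degree from
its fibers to $X$ are parametrized by a quasi-projective $S$-scheme. At
a map $f:C\to X$ with $H^1(C,f^*T_X)=0$, this scheme is smooth over $S$,
of relative dimension $h^0(C,f^*T_X)$.

\smallskip
\noindent{\bf (B) General translates} \cite[Theorem 2]{Kl}. Let a
connected algebraic group act transitively on a variety $V$, let
$A\subset V$ be an irreducible subvariety, and let $f:M\to V$ be a
morphism, with $M$ of pure dimension. For general $g$ in the group,
$f^{-1}(gA)$ is empty or has pure dimension
$\dim M-\operatorname{codim}A$.

\smallskip
\noindent{\bf (C) Fixed points and limits.} A torus acting on a nonempty
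projective variety has a fixed point \cite[10.4]{Bo}. Each component of
the Hilbert scheme of $X$ is projective \cite[I.1.4]{Ko}. A flat limit
of connected curves in $X$ is connected \cite[III, Ex.~11.4]{Ha}, and
its cycle has the same homology class \cite[\S\S10.1, 19.1]{Fu}.

\smallskip
\noindent{\bf (D) Elimination of indeterminacy} \cite[II.7]{Bea}. A
rational map from a smooth projective surface to a projective variety
becomes a morphism after finitely many blow-ups of points.

\smallskip
The vanishing in (A) holds whenever $C$ is a nodal tree of projective
lines. Indeed, $T_X$ is generated by its sections, so $f^*T_X$ is a
quotient of a trivial bundle, and $H^1(C,\mathcal O_C)=0$. In
particular, the space $M_c$ of maps $\PP^1\to X$ of degree $c$, if
nonempty, has pure dimension
$$
\dim X+n(c),\qquad\text{where}\quad n(c)=\textstyle\int_c c_1(T_X).
$$

From now on $u$ and $v$ are fixed elements of $W/W_P$, and
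$$
Y=Y(u),\qquad Z=X(v^\vee).
$$
Thus $Y$ is invariant under $B^-$, while $Z$ is a translate of $Y(v)$
that is invariant under $B$. As in \cite[\S6]{FW}, the {\bf quantum
product} is defined by
$$
\sigma_u\star\sigma_v=\sum N_{u,v}^w(c)\,q^c\,\sigma_w ,
$$
the sum over degrees $c$ and cosets $w$ with
$\ell(w)=\ell(u)+\ell(v)-n(c)$. Here $q^c=\prod q_\beta^{c_\beta}$, and
$N_{u,v}^w(c)$ is the number of $\varphi$ in $M_c$ satisfying
\begin{equation}\label{count}
\varphi(0)\in g_1Y,\qquad \varphi(\infty)\in g_2Z,\qquad
\varphi(1)\in g_3X(w),\tag{$*$}
\end{equation}
for $(g_1,g_2,g_3)$ in a dense open subset of $G^3$. We say that $q^c$
{\bf occurs} in the product if $N_{u,v}^w(c)\neq0$ for some $w$. This
definition is all that we use about quantum cohomology.

\section{General position}\label{sec:general}

Let $M_c(Y,Z)$ be the closed set of maps $\varphi$ in $M_c$ with
$\varphi(0)\in Y$ and $\varphi(\infty)\in Z$. Since $B^-B$ is open in
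$G$, the set
$$
\Omega=\{(g_1,g_2)\in G\times G \;:\; g_1^{-1}g_2\in B^-B\}
$$
is open and dense in $G\times G$. It contains the diagonal.

\begin{lemma}\label{general}
\textup{(a)} For each $(g_1,g_2)$ in $\Omega$ there is a $g$ in $G$ with
$g_1Y=gY$ and $g_2Z=gZ$.

\textup{(b)} The set $U=\bigcup_{g\in G}\,gY\times gZ$ is open in
$X\times X$.

\textup{(c)} If $M_c(Y,Z)$ is nonempty, it has pure dimension
$$
\dim X+n(c)-\ell(u)-\ell(v).
$$
\end{lemma}

\begin{proof}
For (a), write $g_1^{-1}g_2=b^-b$ and take $g=g_1b^-=g_2b^{-1}$. It
follows that $U$ is the union of the sets $\Omega\cdot(y,z)$, for
$(y,z)$ in $Y\times Z$. These sets are open, because $G\times G$ acts
transitively on $X\times X$; this proves (b). By (B), applied to
$\varphi\mapsto(\varphi(0),\varphi(\infty))$, assertion (c) holds for
$M_c(g_1Y,g_2Z)$ when $(g_1,g_2)$ is general. By (a), that space is a
translate of $M_c(Y,Z)$.
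\end{proof}

\section{Smoothing}\label{sec:smooth}

By a {\bf path} we mean a sequence of maps $\varphi_1,\dots,\varphi_r$
from $\PP^1$ to $X$, with $r\geq1$, such that
$$
\varphi_1(0)\in Y,\qquad
\varphi_i(\infty)=\varphi_{i+1}(0)\ \ \text{for } i<r,\qquad
\varphi_r(\infty)\in Z .
$$
Constant maps are allowed. The degree of the path is the sum of the
degrees of the $\varphi_i$.

\begin{lemma}[Smoothing]\label{smooth}
If there is a path of degree $c$, then $M_c(Y,Z)$ is nonempty.
\end{lemma}

\begin{proof}
Start with the family $\Aff^1\times\PP^1\to\Aff^1$ and its two sections
$0$ and $\infty$. Blow up, $r-1$ times in succession, the point where
the section $\infty$ meets the fiber over the origin. That fiber becomes
a reduced string of $r$ projective lines, with the two sections meeting
the first and the last. The other fibers are unchanged. The $\varphi_i$
fit together to give a map $f$ of degree $c$ from the special fiber to
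$X$, whose values at the two sections lie in $Y$ and in $Z$.

In the scheme of maps provided by (A), consider those maps whose pair of
values at the two sections lies in $U$. By Lemma~\ref{general}(b), they
form an open neighborhood of $f$. The scheme is smooth over $\Aff^1$ at
$f$, so this neighborhood does not lie entirely over the origin. It
therefore contains a map $\varphi:\PP^1\to X$ of degree $c$, with
$\varphi(0)\in gY$ and $\varphi(\infty)\in gZ$ for some $g$. Then
$g^{-1}\varphi$ is in $M_c(Y,Z)$.
\end{proof}

\section{Rigidity}\label{sec:rigid}

\begin{lemma}[Rigidity]\label{rigid}
If $c$ is minimal among the degrees of paths, then the map
$$
e:M_c(Y,Z)\to X,\qquad e(\varphi)=\varphi(1),
$$
has finite fibers.
\end{lemma}

\begin{proof}
If not, some fiber contains a smooth, irreducible, locally closed curve
$S^\circ$. Its points $s$ are distinct maps $\varphi_s$, all with the
same value at $1$. Let $S$ be the smooth completion of $S^\circ$. By (D)
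there is a sequence of blow-ups $\pi:\Sigma\to S\times\PP^1$ such that
$(s,t)\mapsto\varphi_s(t)$ extends to a morphism $F:\Sigma\to X$. We
look in turn at the two projections of $\Sigma$. The fibers of either
one, counted with multiplicities, are homologous to each other.

Consider first the fiber over any point $s$ of $S$. Its class is sent by
$F_*$ to $c$. It is the union of the proper transform $L$ of
$\{s\}\times\PP^1$ and the disjoint sets $D_t=\pi^{-1}(s,t)$. Each $D_t$
is a point of $L$, or a tree of projective lines meeting $L$. The proper
transform of $S\times\{0\}$ is mapped by $F$ into the closed set $Y$,
and it meets $D_0$. So $D_0$ contains a point mapped into $Y$, and in
the same way $D_\infty$ contains a point mapped into $Z$. Join these two
points by a shortest string of components of $D_0\cup L\cup D_\infty$.
Restricting $F$ to these components gives a path, of some degree $c'$.
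No curve $D$ contained in $D_1$ has been used, so by
Lemma~\ref{curves}(a) any such curve satisfies
$$
c'+F_*[D]\leq c .
$$
Since $c$ is minimal, $c'=c$ and $F_*[D]=0$. Thus $F$ contracts every
exceptional curve lying over $S\times\{1\}$.

Now consider the fiber over the point $1$ of $\PP^1$. It consists of
these exceptional curves and the proper transform of $S\times\{1\}$,
which is contracted because $\varphi_s(1)$ is constant. Hence $F_*$
sends the class of this fiber to zero, and so does the same to the fiber
over any $t$ in $\PP^1$. By Lemma~\ref{curves}(a), $F$ contracts every
component of that fiber, and in particular the proper transform of
$S\times\{t\}$. So $\varphi_s(t)$ is independent of $s$ for every $t$,
which is a contradiction.
\end{proof}

\section{The Theorem}\label{sec:theorem}

\begin{theorem}[Fulton--Woodward]
For any $u$ and $v$ in $W/W_P$ and any degree $d$, these three
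conditions are equivalent:
\begin{enumerate}
\item[(1)] Some $q^c$ with $c\leq d$ occurs in $\sigma_u\star\sigma_v$.
\item[(2)] Some chain from $u$ to $v$ has degree at most $d$.
\item[(3)] Some map $\varphi:\PP^1\to X$ of degree at most $d$ has an
image that meets both $Y(u)$ and $X(v^\vee)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (3). Suppose $N_{u,v}^w(c)\neq0$. Then \eqref{count}
has a solution $\varphi$ for some triple with $(g_1,g_2)$ in $\Omega$.
With $g$ as in Lemma~\ref{general}(a), the map $g^{-1}\varphi$ is in
$M_c(Y,Z)$.

\smallskip
(3) $\Rightarrow$ (2). If $Y$ meets $Z$, the intersection contains a
fixed point $x(u_0)$, and $u_0$ alone is a chain of degree $0$.
Otherwise $C=\varphi(\PP^1)$ is a curve, and $[C]\leq d$. By (C), the
closure of the $T$-orbit of $C$ in the Hilbert scheme has a fixed point.
Its support $C'$ is a connected $T$-invariant curve with $[C']\leq d$.
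Because $Y$ and $Z$ are closed and $T$-invariant, $C'$ still meets both,
and each of $C'\cap Y$ and $C'\cap Z$ contains a fixed point. Since $T$
is connected, the components of $C'$ are $T$-invariant, and they meet
each other only in fixed points. Go from a fixed point in $Y$ to a fixed
point in $Z$ along components of $C'$, using none twice. By
Lemma~\ref{curves}(b), the fixed points visited form a chain of degree
at most $[C']$.

\smallskip
(2) $\Rightarrow$ (1). By Lemma~\ref{curves}(b), a chain gives a path of
the same degree; when $r=0$, take the constant map to $x(u_0)$. So we
can choose $c\leq d$ minimal among the degrees of paths. By Lemmas
\ref{smooth} and \ref{general}(c), the space $M_c(Y,Z)$ is nonempty, of
dimension
$$
k=\dim X+n(c)-\ell(u)-\ell(v).
$$
By Lemma~\ref{rigid}, its image under $e$ contains an irreducible,
locally closed subvariety $V$ of dimension $k$. The class of the closure
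$\overline V$ is nonzero, as $X$ is projective. By Poincar\'e duality it
has nonzero intersection number with some $X(w)$, where
$$
\ell(w)=\dim X-k=\ell(u)+\ell(v)-n(c).
$$
Every translate of $X(w)$ then meets $\overline V$. By (B), a general
translate misses $\overline V\ssm V$, whose dimension is less than $k$.
So $hX(w)$ meets $V$ for all $h$ in a dense open subset $G^\circ$ of
$G$.

Take a triple $(g_1,g_2,g_3)$ in the open set that computes
$N_{u,v}^w(c)$, with $(g_1,g_2)$ in $\Omega$, and let $g$ be as in
Lemma~\ref{general}(a). Moving only $g_3$, and staying in that open set,
we can arrange that $g^{-1}g_3$ lies in $G^\circ$. There is then a
$\varphi$ in $M_c(Y,Z)$ with $\varphi(1)\in g^{-1}g_3X(w)$. The map
$g\varphi$ satisfies \eqref{count}, so $N_{u,v}^w(c)>0$.
\end{proof}

Since reflections generate $W$, there is always a chain from $u$ to $v$.
One thus recovers the consequence, noted in \cite{FW}, that
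$\sigma_u\star\sigma_v$ is never zero.

\end{document}
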